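\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rem*}{Remark}

\title{A short proof of Lampart's theorem on the attainable set of the
Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lampart proved that the states which the Schr\"odinger equation on $\R^d$
reaches from a fixed initial state, under potentials in $L^p_tL^\infty_x$ with
$p>1$, form a countable union of compact sets, and that the same is true of the
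trajectories of the density. We give a short proof of the full theorem. It uses
no smoothing estimate, only the free kernel, the energy identity and dominated
convergence.
\end{abstract}

\section{Introduction}

This note concerns the solutions $\psi_V$ of
\[
 \ui\partial_t\psi=\bigl(-\Delta+V(t,x)\bigr)\psi,
 \qquad \psi(0)=\psi_0\in L^2(\R^d),
\]
where $\psi_0$ is given and the potential $V$ is regarded as a control. The
question is how large the set of all states $\psi_V(t)$ can be.

For potentials $u(t)V_0(x)$ with a prescribed bounded profile $V_0$ and
$u\in L^p_{\mathrm{loc}}$, $p>1$, a general theorem of Ball, Marsden and
Slemrod~\cite{BMS} shows that this set is a countable union of compact sets.
This rules out exact controllability, even within the sphere of $L^2$, see
Turinici~\cite{Tur}. The endpoint $p=1$ and non-linear equations are treated by
Boussa\"id, Caponigro and Chambrion~\cite{BCC}, Chambrion and
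Thomann~\cite{CT}, and Dirr~\cite{Dirr}.

Lampart~\cite{Lam} showed that the conclusion survives when the dependence of
$V$ on $x$ is free as well. He obtained the same statement for the
$V$-representable densities $|\psi_V|^2$ of time-dependent density functional
theory. His proof, the only one we know of, rests on local smoothing. Commutator
identities and interpolation give weighted bounds, fractional Sobolev bounds and
a modulus of continuity in time for the square of the linearised solution
operator. The theorems of Rellich--Kondrachov and Arzel\`a--Ascoli turn these
into compactness, and a second equicontinuity argument makes the resulting
convergence uniform in time.

We show that all of these steps can be dropped. Let $u_n$ be the Duhamel
integral of $W_nf$, where $f$ is fixed and the potentials $W_n$ tend to zero
weakly-$*$. At a \emph{fixed} time $t$, the singularity of the free kernel sits
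at an endpoint of the time integral, so a dense set of functions $f$ does not
see it. For those $f$, the number $u_n(t,x)$ is $W_n$ applied to a test
function, and tends to zero by definition. The energy identity bounds
$\sup_t\|u_n(t)\|_2^2$ by an integral of $|fu_n|$, so this pointwise information
is enough. In particular, no separate argument is needed for large $x$ or for
uniformity in $t$.

The outer scheme, weak-to-strong continuity in the control followed by weak
compactness of balls, is that of~\cite{BMS,Lam}. Squaring the Duhamel term is
the usual $TT^*$ idea, which also underlies~\cite{Lam}, and the Dyson series is
used for the same purpose as here in~\cite{BCC,CT}. Upgrading weak convergence
by testing against a kernel and applying dominated convergence is a classical
device, see~\cite[Thm.~8.6]{LL}. It is also well known that a bounded kernel
makes the localised propagator compact, see e.g.~\cite[Sect.~2]{DF}. The closest
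argument of that kind is due to Hadama and Toyoshima~\cite[Lem.~3.6]{HT}, who
prove compactness of a localised $TT^*$ operator on $L^2_{t,x}$ by separating
near and distant times. What we add is the fixed-time density argument and its
combination with the energy identity (Lemmas~\ref{lem:fixed}
and~\ref{lem:strong}). None of the results quoted so far is used in the proof.

\section{Results}

Throughout, $1<p\le\infty$, the conjugate exponent is $p'<\infty$, and
$\|\cdot\|_r$ is the norm of $L^r(\R^d)$. We work with the full class of
potentials of~\cite{Lam}.

\begin{definition}
If $I$ is a compact interval, $M^p(I)$ denotes the dual of
$L^{p'}(I,L^1(\R^d,\R))$. A potential belongs to $M^p_{\mathrm{loc}}(\R)$ if it
restricts to an element of $M^p(I)$ for each such $I$.
\end{definition}

By the duality theorem for mixed norms of Benedek and Panzone~\cite{BP}, the
elements of $M^p(I)$ are exactly the functionals $h\mapsto\iint Vh$ given by
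measurable functions $V\colon I\times\R^d\to\R$ for which
\begin{equation}\label{eq:norm}
 \|V\|_{M^p}=\bigl\|\,t\mapsto\|V(t,\cdot)\|_\infty\bigr\|_{L^p(I)}
\end{equation}
is finite. The function $V$ is unique almost everywhere, and \eqref{eq:norm} is
the dual norm.\footnote{Here is the argument. On each $L^{p'}(I\times B)$, $B$ a
ball, a functional $\ell$ is given by a function, and these patch together to
one function $V$. Let $e_j$ enumerate the functions $1_Q/|Q|$, $Q$ a rational
cube, so that $\|V(t)\|_\infty=\sup_j|\int V(t)e_j|$ for almost every $t$. Test
$\ell$ on $a(t)e_{j(t)}(x)$, where $a\in L^{p'}(I)$ and $j(t)$ is the first
maximiser among $j\le N$. Letting $N\to\infty$ shows that \eqref{eq:norm} is at
most $\|\ell\|$. Density and H\"older's inequality give the rest.}
As a map into $L^\infty$, $t\mapsto V(t)$ need not be strongly measurable, which
is why~\cite{Lam} speaks of vector measures. For measurable $L^2$-valued $f$,
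however, $t\mapsto V(t)f(t)$ is measurable, because $L^2$ is separable. The
measure written $f(t)V(\mathrm{d}t)$ in~\cite{Lam} is just $V(t)f(t)\ud t$, and
the Schr\"odinger equation reads
\begin{equation}\label{eq:SE}
 \psi_V(t)=\ue^{\ui t\Delta}\psi_0-\ui(K_V\psi_V)(t),\qquad
 (K_Vf)(t):=\int_0^t\ue^{\ui(t-s)\Delta}V(s)f(s)\ud s .
\end{equation}
Put $X_T=C^0([0,T],L^2(\R^d))$. For $V\in M^p([0,T])$, the operator $K_V$ maps
$L^{p'}([0,T],L^2)$ into $X_T$, with
\begin{equation}\label{eq:K}
 \|(K_Vf)(t)\|_2\le\int_0^t\|V(s)\|_\infty\|f(s)\|_2\ud s
 \le\|V\|_{M^p}\|f\|_{L^{p'}((0,t),L^2)} .
\end{equation}

\begin{lemma}\label{lem:dyson}
For $V\in M^p([0,T])$ the operator $1+\ui K_V$ is invertible on $X_T$, and its
inverse has norm at most $\exp(T^{1/p'}\|V\|_{M^p})$. In particular,
\eqref{eq:SE} has exactly one solution in $X_T$.
\end{lemma}

\begin{proof}
Let $a=\int_0^T\|V(s)\|_\infty\ud s\le T^{1/p'}\|V\|_{M^p}$. Iterating the first
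inequality in~\eqref{eq:K} gives $\|K_V^m\|\le a^m/m!$, so the inverse is
$\sum_{m\ge0}(-\ui K_V)^m$.
\end{proof}

Negative times reduce to positive ones: $\psi(t)$ solves~\eqref{eq:SE} if and
only if $\overline{\psi(-t)}$ solves it with potential $V(-t)$ and initial state
$\overline{\psi_0}$. So $\psi_V$ is defined on all of $\R$ when
$V\in M^p_{\mathrm{loc}}(\R)$. The attainable set and the set of
$V$-representable densities are
\begin{align*}
 \mathcal{A}&=\bigcup_{p>1}
   \bigl\{\psi_V(t)\bigm| t\in\R,\ V\in M^p_{\mathrm{loc}}(\R)\bigr\},\\
 \mathcal{R}_T&=\bigcup_{p>1}
   \bigl\{t\mapsto|\psi_V(t)|^2\bigm| V\in M^p([0,T])\bigr\}.
\end{align*}

\begin{thm}[Lampart~\cite{Lam}]\label{thm:main}
Let $\psi_0\in L^2(\R^d)$ and $T>0$. Then $\mathcal{A}$ is a countable union of
compact subsets of $L^2(\R^d)$, and $\mathcal{R}_T$ is a countable union of
compact subsets of $C^0([0,T],L^1(\R^d))$. Both statements also hold with a
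fixed $p\in(1,\infty]$ in place of the union over $p$.
\end{thm}

The proof is in Section~\ref{sect:proof}. We first recall the consequence drawn
in~\cite{Lam}. As $V$ is real, the absolutely continuous function
$\|\ue^{-\ui t\Delta}\psi_V(t)\|_2^2$ has derivative zero. Hence $\mathcal{A}$
lies in the sphere $\mathcal{S}\subset L^2$ of radius $\|\psi_0\|_2$. Likewise,
$\mathcal{R}_T$ lies in the closed affine space $\mathcal{D}$ of those
$\rho\in C^0([0,T],L^1)$ with $\rho(0)=|\psi_0|^2$ and
$\int\rho(t)=\|\psi_0\|_2^2$ for all $t$.

\begin{corol}
If $\psi_0\neq0$, then $\mathcal{A}$ has no interior point in $\mathcal{S}$, and
$\mathcal{R}_T$ has none in $\mathcal{D}$.
\end{corol}

\begin{proof}
Every ball in $\mathcal{S}$ or $\mathcal{D}$ contains an infinite, uniformly
separated set. In $\mathcal{S}$, rotate the centre by a small fixed angle
towards each member of an orthonormal sequence orthogonal to it. In
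$\mathcal{D}$, which has infinite dimension, use Riesz's lemma. Compact subsets
of these complete metric spaces are therefore nowhere dense, and Baire's theorem
applies.
\end{proof}

\begin{rem*}
The proof of Theorem~\ref{thm:main} gives two extensions.
\begin{enumerate}
\item Complex potentials: the proof never uses that $V$ is real.
\item Other Hamiltonians: $-\Delta$ may be replaced by any self-adjoint $H$ with
the following property. Outside a closed null set $Z$ of times,
$\ue^{-\ui\tau H}$ acts on compactly supported $L^2$ functions by a kernel that
is jointly continuous in $(\tau,x,y)$. Indeed, in Lemma~\ref{lem:fixed} one may
take $f$ supported where $t-s\notin Z$, and the kernel is then bounded for
$(s,y)\in\operatorname{supp}f$ and $x\in\operatorname{supp}g$. For negative
times, replace $H$ and $V(t)$ by $-H$ and $-V(-t)$. Nothing else changes. By
Mehler's formula this covers $H=-\Delta+|x|^2$, with
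$Z=\frac{\pi}{2}\mathbb{Z}$, although its spectrum is purely discrete.
\end{enumerate}
\end{rem*}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

Apart from unitarity, we need one fact about the free
group~\cite[Sect.~IX.7]{RS}: for $\tau>0$, the operator $\ue^{\ui\tau\Delta}$
acts on $L^1\cap L^2$ by convolution with
\[
 k_\tau(x)=(4\pi\ui\tau)^{-d/2}\,\ue^{\ui|x|^2/(4\tau)} .
\]
In the next two lemmas, $W_n\to0$ weakly-$*$ in $M^p([0,T])$ and
$\|W_n\|_{M^p}\le R$. We begin at a fixed time.

\begin{lemma}\label{lem:fixed}
Let $0<t\le T$, $f\in L^{p'}((0,t),L^2(\R^d))$ and $g\in L^2(\R^d)$. Then
\[
 \bigl\|g\cdot(K_{W_n}f)(t)\bigr\|_1\to0 .
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:K} and the Cauchy--Schwarz inequality, the bilinear maps
$(f,g)\mapsto g\cdot(K_{W_n}f)(t)\in L^1$ have norm at most $R$. It therefore
suffices to treat dense sets of $f$ and $g$. Since $p'<\infty$, we may take
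$f\in C_c((0,t)\times\R^d)$ and $g\in C_c(\R^d)$. Then $t-s$ is bounded away
from zero on the support of $f$, so
\[
 h_x(s,y):=k_{t-s}(x-y)f(s,y)
\]
is continuous and compactly supported, and $|h_x|=|h_0|$ for all $x$. For almost
every $x$,
\[
 (K_{W_n}f)(t,x)=\int_0^t\!\!\int_{\R^d}W_n(s,y)\,h_x(s,y)\ud y\ud s .
\]
The right-hand side tends to zero for each $x$, by weak-$*$ convergence applied
to the real and imaginary parts of $h_x$. Its modulus is at most the constant
$R\|h_0\|_{L^{p'}((0,t),L^1)}$. As $g\in L^1$, the claim follows by dominated
convergence.
\end{proof}

The energy identity now removes the weight $g$ and gives uniformity in time.

\begin{lemma}\label{lem:strong}
For every $f\in X_T$ we have $K_{W_n}f\to0$ in $X_T$.
\end{lemma}

\begin{proof}
Let $u_n=K_{W_n}f$. Then $\ue^{-\ui t\Delta}u_n(t)$ is the primitive, vanishing
at $0$, of the integrable function $\ue^{-\ui t\Delta}W_n(t)f(t)$. By the
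product rule, unitarity and H\"older's inequality,
\[
 \|u_n(t)\|_2^2
 =2\operatorname{Re}\int_0^t\bigl\langle u_n(s),W_n(s)f(s)\bigr\rangle\ud s
 \le2R\left(\int_0^T\|f(s)u_n(s)\|_1^{p'}\ud s\right)^{1/p'} .
\]
The last expression does not depend on $t$. For each $s>0$,
Lemma~\ref{lem:fixed} at time $s$ with $g=f(s)$ gives $\|f(s)u_n(s)\|_1\to0$.
By~\eqref{eq:K} we also have $\|f(s)u_n(s)\|_1\le RT^{1/p'}\|f\|_{X_T}^2$.
Dominated convergence finishes the proof.
\end{proof}

This yields the continuity statement on which~\cite{Lam} is based.

\begin{prop}\label{prop:cont}
If $V_n$ is bounded in $M^p([0,T])$ and tends weakly-$*$ to $V$, then
$\psi_{V_n}\to\psi_V$ in $X_T$.
\end{prop}

\begin{proof}
By~\eqref{eq:SE}, $(1+\ui K_{V_n})\psi_{V_n}=(1+\ui K_V)\psi_V$, that is,
\[
 \psi_{V_n}-\psi_V=\ui\,(1+\ui K_{V_n})^{-1}K_{V-V_n}\psi_V .
\]
The inverses are uniformly bounded by Lemma~\ref{lem:dyson}, and
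$K_{V-V_n}\psi_V\to0$ by Lemma~\ref{lem:strong}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $M^p([0,T])$ is the dual of a separable space, so its closed balls are
weak-$*$ sequentially compact. By Proposition~\ref{prop:cont}, the set of
trajectories
\[
 \mathcal{T}_{T,p,R}=\bigl\{\psi_V\bigm|\|V\|_{M^p([0,T])}\le R\bigr\}
\]
is compact in $X_T$. Hence the sets
\[
 \mathcal{A}_{T,p,R}=\{\psi(t)\mid 0\le t\le T,\ \psi\in\mathcal{T}_{T,p,R}\},
 \qquad
 \mathcal{R}_{T,p,R}=\{|\psi|^2\mid\psi\in\mathcal{T}_{T,p,R}\}
\]
are compact in $L^2$ and in $C^0([0,T],L^1)$, being images of compact sets under
the continuous maps $(t,\psi)\mapsto\psi(t)$ and $\psi\mapsto|\psi|^2$.

On a compact interval, $M^p\subset M^{1+1/j}$ as soon as $1+1/j\le p$. Moreover,
a potential on such an interval can be extended by zero to $\R$. Writing
$\mathcal{A}^+$ for the set of states attained at times $t\ge0$, we obtain
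\[
 \mathcal{A}^+=\bigcup_{m,j,R\in\N}\mathcal{A}_{m,1+1/j,R},\qquad
 \mathcal{R}_T=\bigcup_{j,R\in\N}\mathcal{R}_{T,1+1/j,R},
\]
where $\N=\{1,2,\dots\}$. For a fixed $p$, replace $1+1/j$ by $p$. Finally, by
time reversal, the states attained at times $t\le0$ are the complex conjugates
of the elements of the set $\mathcal{A}^+$ belonging to $\overline{\psi_0}$.
They too form a countable union of compact sets.
\end{proof}

\end{document}
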